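\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newcommand{\cD}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\op}{\mathrm{op}}

\title[Dominant maps and embeddings of division algebras]{Dominant maps and embeddings of division algebras of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero, and for a smooth irreducible variety $X$ over $k$ let $D(X)$ be the quotient division ring of its ring of differential operators. For projective curves we show that $D(X)$ embeds in $D(Y)$ with degree $d$ exactly when there is a morphism $Y\to X$ of degree $d$, answering a question of Bell, Ingalls and Ramkumar. For varieties of any equal dimension we show that $D(X)$ embeds in $D(Y)$ exactly when $Y$ dominates $X$. This criterion fails when the dimensions differ: every $D(X)$ embeds in a Weyl skew field, and for an elliptic curve the second Weyl skew field suffices.
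\end{abstract}
\maketitle

\section{Introduction}

In algebraic geometry, an embedding of function fields $k(X)\to k(Y)$ is the same thing as a dominant rational map from $Y$ to $X$, and the degree of the extension is the degree of the map. Numerical invariants obstruct such maps, but they are far from deciding when one exists. For instance, two general curves of the same genus $g\ge2$ admit no nonconstant map in either direction.

The same problem can be posed for the division rings that serve as function fields in noncommutative geometry. Throughout, $k$ is algebraically closed of characteristic zero and embeddings are $k$-linear. For a smooth irreducible variety $X$, let $D(X)$ be the quotient division ring of the ring of differential operators on an affine open subset of $X$. It depends only on $k(X)$. When $X$ is a curve, these rings form one of the families in Artin's conjectural list of function fields of noncommutative surfaces \cite{Art}. When $X=\A^n$ we obtain the Weyl skew field $D_n$. The \emph{degree} of an embedding $D(X)\to D(Y)$ is the dimension of $D(Y)$ as a left vector space over the image. By recent work of Lauritzen and Thomsen \cite{LT}, a finite degree agrees with the dimension on the right.

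Bell and Smoktunowicz \cite[\S4]{BS} asked for which pairs of curves an embedding exists, and conjectured that it forces $g(X)\le g(Y)$. Bell, Ingalls and Ramkumar proved this inequality \cite[Theorem 1.1]{BIR}. They then asked whether embeddings and morphisms of curves exist in exactly the same degrees \cite[Question 2]{BIR}. Our first result says that they do.

\begin{thm}\label{thm:curves}
Let $X$ and $Y$ be smooth irreducible projective curves over $k$ and let $d\ge1$. There is an embedding of $D(X)$ into $D(Y)$ of degree $d$ if and only if there is a morphism $Y\to X$ of degree $d$.
\end{thm}

Every such embedding has finite degree (Lemma \ref{lem:finite}), so the genus inequality is strengthened to
\[2g(Y)-2\ \ge\ d\,(2g(X)-2).\]
In particular, every endomorphism of $D(X)$ is an automorphism when $g(X)\ge2$. Also, the least degree of an embedding of $D_1$ into $D(Y)$ is the gonality of $Y$.

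Less was known in higher dimensions. A dominant map gives an embedding (see \cite{FS,Sz} and Lemma \ref{lem:easy}). In the other direction, Tikaradze \cite{Ti2}, following Premet \cite{Pr}, showed that if $G\subseteq GL_n(\mathbb Z)$ is finite and $D_n^G\cong D_n$, then $\A^n/G$ is stably rational over $\overline{\F}_p$ for large $p$. We obtain a converse for all embeddings in equal dimension, with conclusions over $k$ itself.

\begin{thm}\label{thm:equal}
Let $X$ and $Y$ be smooth irreducible varieties over $k$ of the same dimension. Then $D(X)$ embeds in $D(Y)$ if and only if there is a dominant rational map $Y\dashrightarrow X$. Moreover:
\begin{enumerate}
\item if there is an embedding of degree $d$, then there is a dominant rational Poisson map $T^*Y\dashrightarrow T^*X$ of degree $d$; in particular, if $D(X)\cong D(Y)$ then $X$ and $Y$ are stably birational;
\item if $X$ is not uniruled, then there is an embedding of degree $d$ if and only if there is a dominant rational map $Y\dashrightarrow X$ of degree $d$.
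\end{enumerate}
\end{thm}

No embedding exists when $\dim X>\dim Y$. One might expect that $Y$ must still dominate $X$ when $\dim X<\dim Y$, as it must for commutative fields. This is false for every $X$ that is not unirational.

\begin{thm}\label{thm:weyl}
For every smooth irreducible variety $X$ over $k$ there is an $N$ such that $D(X)$ embeds in $D_N$, and hence in $D(Y)$ whenever $\dim Y\ge N$. For a curve of genus $g$ one can take $N=6g+4$.
\end{thm}

Thus every $D(X)$ is unirational in the sense of Schwarz \cite{Sz}, although it embeds in $D_{\dim X}$ only if $X$ is unirational. For elliptic curves we show that one can take $N=2$, so Theorem \ref{thm:equal} already fails when the dimensions differ by one.

As in \cite{BIR}, we study an embedding by reducing it modulo primes and restricting to centres. The difficulty is to return to characteristic zero with a map of the right degree. For this we show that the degree is unchanged by reduction, and that the maps between centres satisfy equations whose degrees are bounded independently of the prime. An ultraproduct then produces the required map. The use of ultraproducts, and of the Poisson bracket coming from a lift modulo $p^2$, is due to Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK}, who treated endomorphisms of Weyl algebras. Tikaradze \cite{Ti1} applied this circle of ideas to Morita equivalences between rings of differential operators on affine varieties. In those settings there are no denominators to control.

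Theorem \ref{thm:weyl} has a different source. Rank two bundles on a curve give commuting ordinary differential operators, as in the work of Krichever and Novikov \cite{KN}. If the bundle carries a connection and moves by an isomonodromic deformation \cite{JMU,Kr2}, then the vector fields on the curve are represented as well. We carry out this construction over a rational parameter space.

We prove Theorems \ref{thm:curves} and \ref{thm:equal} in \S2 and Theorem \ref{thm:weyl} in \S3. In \S4 we treat elliptic curves and record what remains open.

\section{Proofs of Theorems \ref{thm:curves} and \ref{thm:equal}}

Let $K=k(X)$ have transcendence basis $x=(x_1,\dots,x_n)$. We write $\cD(K)=K[\partial_{x_1},\dots,\partial_{x_n}]$ for its ring of differential operators, a simple noetherian domain, and $D(K)=D(X)$. The formal adjoint gives $D(K)\cong D(K)^{\op}$. The function field of $T^*X$ is $K(\xi)=K(\xi_1,\dots,\xi_n)$, with the Poisson bracket determined by $\{\xi_i,x_j\}=\delta_{ij}$ and $\{x_i,x_j\}=\{\xi_i,\xi_j\}=0$.

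We will use the following observation several times.
\begin{itemize}
\item[$(*)$] Let $B$ be an Ore domain with quotient division ring $Q$, and let $\Delta\subseteq Q$ be a division subring. A finite-dimensional left $\Delta$-subspace $N\subseteq Q$ with $1\in N$ and $NB\subseteq N$ is equal to $Q$.
\end{itemize}
Indeed, right multiplication by a nonzero element of $B$ is injective on $N$, and hence bijective.

We start with the well-known direction of the two theorems.

\begin{lem}\label{lem:easy}
If $K\subseteq L$ are finitely generated extensions of $k$, then $D(K)$ embeds in $D(L)$. If $[L:K]$ is finite, this embedding has degree $[L:K]$.
\end{lem}
\begin{proof}
Extending a transcendence basis of $K$ to one of $L$ gives $\cD(K)\subseteq\cD(L)$. If $l_1,\dots,l_d$ is a basis of $L$ over $K$, then $\cD(L)=\bigoplus\cD(K)l_j$. So the $l_j$ are left independent over $D(K)$, and they span $D(L)$ by $(*)$.
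\end{proof}

The next lemma is in the spirit of Schofield's results on stratiform division rings \cite{Sch}, which cover the case of curves. We give a short proof.

\begin{lem}\label{lem:finite}
If $D(X)$ embeds in $D(Y)$, then $\dim X\le\dim Y$. If the dimensions are equal, the embedding has finite degree.
\end{lem}
\begin{proof}
Let $\Delta\subseteq D=D(Y)$ be the image and let $n=\dim X$. The algebra $\Delta$ is Calabi--Yau of dimension $2n$ (see \cite[Corollary 2.7]{Ye} and \cite[Example 8.2]{LT}). By Van den Bergh duality \cite{VdB}, for any bimodule $M$ the Hochschild homology $HH_j(\Delta,M)$ vanishes for $j>2n$, and $HH_{2n}(\Delta,M)$ is isomorphic to the centralizer of $\Delta$ in $M$. The same holds for $D$, with $2\dim Y$ in place of $2n$. Since $D\otimes_k D^{\op}$ is free over $\Delta\otimes_k\Delta^{\op}$, we have
\[HH_{2n}(D,D\otimes_\Delta D)\cong HH_{2n}(\Delta,D)\ne0 .\]
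Thus $n\le\dim Y$. If equality holds, some nonzero $\sum a_i\otimes b_i\in D\otimes_\Delta D$ commutes with $D$. We may take the $a_i$ right independent over $\Delta$ and $b_1\neq0$. The equation $\sum a_i\otimes b_iv=\sum va_i\otimes b_i$ then shows that $b_1v\in\sum\Delta b_i$ for all $v\in D$. Hence $D=\sum\Delta b_i$.
\end{proof}

For the rest of this section, $K=k(X)$ and $L=k(Y)$ have transcendence degree $n\ge1$, and $\phi:D(K)\to D(L)$ is an embedding of degree $d$. We first construct models that can be reduced modulo $p$.

Write $K=k(x)(u)$, where $u$ is a root of an irreducible polynomial $f_K\in k[x][t]$ that is monic in $t$, and let $h_K\in k[x]$ be its discriminant. Write $L=k(y)(w)$ in the same way, with $f_L$ and $h_L$, and put $r=[L:k(y)]$. For a subring $O\subseteq k$ containing the coefficients of $f_K$ and $f_L$, set
\[A_O=O[x,h_K^{-1},u][\partial_{x_1},\dots,\partial_{x_n}],\qquad B_O=O[y,h_L^{-1},w][\partial_{y_1},\dots,\partial_{y_n}].\]
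Let $\mathcal G_A$ and $\mathcal G_B$ be the displayed finite sets of generators, and let $W_O\subseteq B_O$ be the Weyl algebra on the $y_i$ and $\partial_{y_i}$. We fix the following data.
\begin{enumerate}
\item[(a)] A nonzero $b\in B_k$ such that $a_s:=\phi(s)b$ lies in $B_k$ for all $s\in\mathcal G_A$.
\item[(b)] A left basis $e_1=1,e_2,\dots,e_d\in B_k$ of $D(L)$ over $\phi(D(K))$, which exists by $(*)$. It defines a homomorphism $\rho:D(L)\to M_d(D(K))$ by $e_iv=\sum_j\phi(\rho(v)_{ij})e_j$. We write each entry of $\rho(v)$, for $v\in\mathcal G_B\cup\{b^{-1}\}$, as a fraction of elements of $A_k$.
\item[(c)] Elements $c\neq0$ and $c_{s,ij}$ of $W_k$ with $\phi(s)w^jc=\sum_{i<r}w^ic_{s,ij}$ for $s\in\mathcal G_A$ and $0\le j<r$. These exist because $1,w,\dots,w^{r-1}$ is a right basis of $D(L)$ over $D(k(y))$. Let $m\ge1$ bound their total degrees.
\end{enumerate}
Choose a finitely generated ring $R\subseteq k$ such that the finitely many elements of $A_k$, $B_k$ and $W_k$ just chosen lie in $A_R$, $B_R$ and $W_R$. After inverting an element of $R$, we may assume that under every homomorphism from $R$ to a field, $f_K$ and $f_L$ remain absolutely irreducible (Bertini--Noether), and $h_K$, $h_L$, $b$, $c$ and the denominators in (b) remain nonzero.

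Let $k_0$ be the fraction field of $R$. Cassels' theorem \cite{Ca} states that for any finite subset of $k_0^\times$ there are infinitely many primes $p$ with an embedding $k_0\to\mathbb Q_p$ taking this subset to units. Since $k_0$ is countable, we obtain an infinite set $\Pi$ of primes, and embeddings $k_0\to\mathbb Q_p$ for $p\in\Pi$, such that $R$ always maps into $\mathbb Z_p$ and each element of $k_0^\times$ is a unit for all but finitely many $p\in\Pi$.

Fix $p\in\Pi$. Put $O=k_0\cap\mathbb Z_p$, a discrete valuation ring with maximal ideal $pO$ and residue field $\F_p$. Write $A=A_O$ and $B=B_O$, and let bars denote reduction modulo $p$. Then $\bar A$ is the ring of crystalline differential operators on an integral affine scheme \'etale over $\A^n_{\F_p}$, whose function field we call $K_p$. It is a domain, and it is Azumaya of rank $p^{2n}$ over its centre, which is generated by the $p$-th powers of functions and the $\partial_{x_i}^p$ \cite[Lemma 1.3.2 and Theorem 2.2.3]{BMR}. The monomials in the $x_i$ and $\partial_{x_i}$ with all exponents less than $p$ form a basis over the centre. Let $Q_K$ be the quotient division ring of $\bar A$, and let $Z_K$ be its centre. There is an isomorphism
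\begin{equation}\label{eq:iota}
K_p(\xi)\longrightarrow Z_K,\qquad a\mapsto a^p\ \ (a\in K_p),\qquad \xi_i\mapsto\partial_{x_i}^p .
\end{equation}
Since $\bar A$ is a domain, the $p$-adic order is a valuation on $A$, and it extends to the quotient division ring of $A$. Its valuation ring $V_K$ consists of the fractions with denominator in $A\setminus pA$, and $V_K/pV_K=Q_K$. We define $L_p$, $Q_L$, $V_L$ and $Z_L\cong L_p(\eta)$ in the same way from $B$. By (a) we have $\phi(A)\subseteq V_L$, so we obtain a homomorphism $\bar\phi:\bar A\to Q_L$.

In \cite{BIR} the injectivity of such a reduction is deduced from Tsen's theorem. To treat all dimensions we use the lift to characteristic zero instead.

\begin{lem}\label{lem:centre}
The map $\bar\phi$ extends to an embedding $Q_K\to Q_L$ that takes $Z_K$ into $Z_L$. The resulting map $\psi_p:K_p(\xi)\to L_p(\eta)$ preserves Poisson brackets.
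\end{lem}
\begin{proof}
Let $Z'\subseteq Q_L$ be the field generated by $Z_L$ and $\bar\phi(Z(\bar A))$. The algebra $\bar A\otimes_{Z(\bar A)}Z'$ is central simple of dimension $p^{2n}$ over $Z'$. It maps to $Q_L$, necessarily injectively. Since $[Q_L:Z_L]=p^{2n}$, we get $Z'=Z_L$.

For $\alpha,\beta\in Z_L$ with lifts $\tilde\alpha,\tilde\beta\in V_L$, let $\{\alpha,\beta\}\in Q_L$ be the class of $-p^{-1}[\tilde\alpha,\tilde\beta]$. This is independent of the lifts and is a derivation in each variable. If $\mathsf x,\mathsf d\in V_L$ satisfy $[\mathsf d,\mathsf x]=1$, then Wilson's theorem gives
\[[\mathsf d^p,\mathsf x^p]=\sum_{j=1}^p\binom pj^2j!\,\mathsf x^{p-j}\mathsf d^{p-j}\equiv-p\pmod{p^2V_L}.\]
Applied to the $y_i$ and $\partial_{y_i}$, whose $p$-th powers form a separating transcendence basis of $Z_L$, this shows that our bracket is the standard one on $L_p(\eta)$. Applied to the $\phi(x_i)$ and $\phi(\partial_{x_i})$, it shows that the elements $\bar\phi(x_i^p)$ and $\bar\phi(\partial_{x_i}^p)$ have the standard brackets.

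These $2n$ elements are algebraically independent over $\F_p$. Indeed, let $H$ be a nonzero relation of least degree. Taking brackets shows that all partial derivatives of $H$ are relations, so they are zero. Then $H$ is the $p$-th power of a relation of smaller degree, a contradiction.

The domain $\bar A$ is algebraic over the central subring $\F_p[x_i^p,\partial_{x_i}^p]$, so each nonzero ideal meets this subring nontrivially. Hence $\bar\phi$ is injective and extends to $Q_K$. Finally, $\psi_p$ preserves the brackets of the separating transcendence basis $x,\xi$, and therefore all brackets.
\end{proof}

We next show that the degree does not drop under reduction.

\begin{lem}\label{lem:degree}
The field $L_p(\eta)$ has degree $d$ over the image of $\psi_p$.
\end{lem}
\begin{proof}
Since $Q_K$ and $Q_L$ have the same dimension over their centres, it suffices to show that $\bar e_1,\dots,\bar e_d$ is a left basis of $Q_L$ over $\bar\phi(Q_K)$. Lemma \ref{lem:centre} gives $\phi(V_K)\subseteq V_L$, and by (b) the matrices in $\rho(B)$ and the matrix $\rho(b^{-1})$ have entries in $V_K$. So the left span of the $\bar e_i$ is stable under right multiplication by $\bar B$, and it is $Q_L$ by $(*)$.

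To prove independence, use the reduction of $\rho$ to make the space of rows $N=Q_K^d$ into a $(Q_K,\bar B)$-bimodule. The element $\bar b$ acts bijectively on $N$. If $\epsilon_1,\dots,\epsilon_d$ is the standard basis, the identities $e_1e_i=e_i$ and $e_1a_s=\phi(s)e_1b$ give
\begin{equation}\label{eq:rows}
\epsilon_1\bar e_i=\epsilon_i,\qquad \epsilon_1\bar a_s=\bar s\,\epsilon_1\bar b\quad(s\in\mathcal G_A).
\end{equation}

We claim that the reduced norm $\nu\in Z(\bar B)$ of $\bar b$ also acts bijectively. Otherwise its kernel contains a simple sub-bimodule $N'$, whose annihilator in $\bar B$ is a prime ideal $I$ containing $\nu$. As $\bar B$ is Azumaya, $\bar B/I$ is an order in a central simple algebra in which $\bar b$ has reduced norm zero. So $\bar bb'\in I$ for some $b'\in\bar B\setminus I$. But $N'\bar b=N'$, so $N'b'=0$, a contradiction.

Thus $N$ is a right module over the subring $\bar B[\nu^{-1}]$ of $Q_L$. This subring contains $\bar b^{-1}$, and hence $\bar\phi(\bar A)$. By \eqref{eq:rows} we have $\epsilon_1\bar\phi(a)=a\epsilon_1$ when $a$ is a generator of $\bar A$, and therefore for all $a\in\bar A$. Now suppose $\sum\bar\phi(a_i)\bar e_i=0$ with $a_i\in Q_K$. Clearing central denominators, we may assume $a_i\in\bar A$. Letting this relation act on $\epsilon_1$ gives $\sum a_i\epsilon_i=0$, so all $a_i$ vanish.
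\end{proof}

The following estimate is what allows us to return to characteristic zero.

\begin{lem}\label{lem:bound}
There is an integer $M$, independent of $p$, such that each of $\psi_p(x_i)$, $\psi_p(u)$ and $\psi_p(\xi_i)$ is a root of a nonzero polynomial in $\F_p[y,\eta][t]$ of degree at most $M$ in $t$ and total degree at most $M$ in $y,\eta$.
\end{lem}
\begin{proof}
Let $s$ be one of $x_i$, $u$, $\partial_{x_i}$, and put $\gamma=\bar\phi(\bar s)$. Then $\gamma^p$ is central, and it corresponds to the element in question under $Z_L\cong L_p(\eta)$. Let $W\subseteq\bar B$ be the Weyl algebra over $\F_p$, and let $W_j$ be the span of the monomials of total degree at most $j$, so that $\dim W_j=\binom{j+2n}{2n}$. Put
\[\lambda=4nm+m+1,\qquad M=r\lambda^{2n},\qquad J=pM,\qquad N=4nmJ.\]

We first find a common denominator for $\gamma,\dots,\gamma^J$. Let $\Gamma$ be the $r\times r$ matrix $(\bar c_{s,ij})$. For a column $v=(v^{(j)})\in W^r$, put $\mu(v)=\sum_jw^j\bar c\,v^{(j)}\in\bar B$. The map $\mu$ is injective, and by (c) the equation $\Gamma v=\bar cv'$ implies $\gamma\mu(v)=\mu(v')$. Consider the $\F_p$-linear system
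\[\Gamma v_j=\bar c\,v_{j+1}\quad(0\le j<J),\qquad v_0,\dots,v_J\in W_N^r .\]
It has $r(J+1)\dim W_N$ unknowns and at most $rJ\dim W_{N+m}$ equations. Since
\[\frac{\dim W_{N+m}}{\dim W_N}\le\Bigl(1+\frac mN\Bigr)^{2n}\le\exp\Bigl(\frac1{2J}\Bigr)<1+\frac1J,\]
it has a nonzero solution. Put $\mu_0=\mu(v_0)$. Then $\gamma^j\mu_0=\mu(v_j)\in\bigoplus_iw^iW_{N+m}$ for $j\le J$, and in particular $\mu_0\neq0$.

As $N+m+J\le\lambda J$, we obtain a linear map
\[W_J^{M+1}\longrightarrow\bigoplus_{i<r}w^iW_{\lambda J},\qquad(q_0,\dots,q_M)\longmapsto\sum_{j=0}^M\gamma^{pj}\mu_0q_j .\]
The target has dimension at most $r\lambda^{2n}\dim W_J=M\dim W_J$, so the kernel is nonzero. Because $\gamma^p$ is central, we can cancel $\mu_0$ and get $\sum_j\gamma^{pj}q_j=0$ with $q_j\in W_{pM}$ not all zero.

Expand each $q_j$ in the basis of $Q_L$ over $Z_L$ given by the monomials with exponents less than $p$. The coefficients are polynomials of degree at most $M$ in the $y_i^p$ and $\partial_{y_i}^p$. A basis element that occurs in some $q_j$ yields the required equation for $\gamma^p$.
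\end{proof}

We now let $p$ vary.

\begin{prop}\label{prop:poisson}
There is a $k$-linear Poisson embedding $K(\xi)\to L(\eta)$ of degree $d$.
\end{prop}
\begin{proof}
Fix a nonprincipal ultrafilter on $\Pi$. Let $k^*$, $\mathcal K$ and $\mathcal L$ be the ultraproducts of the fields $\F_p$, $K_p(\xi)$ and $L_p(\eta)$. Reduction modulo $p$ embeds $k_0$ in $k^*$. The subfields
\[F_1=k^*(x,u,\xi)\subseteq\mathcal K,\qquad F_2=k^*(y,w,\eta)\subseteq\mathcal L\]
are the function fields over $k^*$ of the cotangent bundles of the varieties defined by $f_K$ and $f_L$, and they inherit the standard brackets.

The extensions $\mathcal K/F_1$ and $\mathcal L/F_2$ are regular (compare \cite{DS}). To see this, let $\mathcal L_0$ be the ultraproduct of the fields $\F_p(y,\eta)$, and let $(q_p)\in\mathcal L_0$ be nonzero and algebraic over $k^*(y,\eta)$. It satisfies an equation over $k^*[y,\eta]$ with nonzero constant term. For almost all $p$, the numerator and denominator of $q_p$ in lowest terms divide the constant and leading coefficients, so they have bounded degree. Hence $(q_p)\in k^*(y,\eta)$. As the characteristic is zero, $\mathcal L_0$ is regular over $k^*(y,\eta)$. Therefore $\mathcal L=\mathcal L_0\otimes_{k^*(y,\eta)}F_2$ is regular over $F_2$. The argument for $\mathcal K$ is the same.

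By Lemmas \ref{lem:centre} and \ref{lem:degree}, the maps $\psi_p$ give a $k^*$-linear Poisson embedding $\psi:\mathcal K\to\mathcal L$ of degree $d$. By Lemma \ref{lem:bound}, the images of the generators of $F_1$ are algebraic over $F_2$, so they lie in $F_2$. Thus $\psi(F_1)\subseteq F_2$. This extension is finite, since the transcendence degrees agree, so by regularity $F_2$ and $\psi(\mathcal K)$ are linearly disjoint over $\psi(F_1)$. Their compositum is $\mathcal L$, because for every $p$ the monomials in $y,w,\eta$ with exponents less than $d$ span $L_p(\eta)$ over the image of $\psi_p$. Hence $[F_2:\psi(F_1)]=d$.

Finally, $\psi|_{F_1}$ spreads out over a finitely generated $k_0$-algebra $S\subseteq k^*$. After localizing $S$, it is given by a finite \'etale Poisson morphism of degree $d$ between open subschemes of the two cotangent bundles over $S$, with nonempty fibres over $\operatorname{Spec}S$. By the Nullstellensatz there is a $k_0$-algebra map $S\to k$. Base change along it gives the result.
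\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Lemma \ref{lem:easy} produces embeddings from dominant maps. Conversely, an embedding has some finite degree $d$ by Lemma \ref{lem:finite}, and Proposition \ref{prop:poisson} proves (1). We regard $K(\xi)$ as a Poisson subfield of $L(\eta)$.

The inclusion $K\subseteq L(\eta)$ is a dominant rational map $\pi:Y\times\A^n\dashrightarrow X$. We restrict it to a graph, as in a lemma of Roquette \cite{Ro}. Choose a point $(y_0,\eta_0)$ at which $\pi$ is smooth. The kernel of $d\pi$ there has dimension $n$, so it is transverse to the graph of a general linear map $T_{y_0}Y\to k^n$. Choose a map $f:Y\dashrightarrow\A^n$ that is regular at $y_0$, with value $\eta_0$ and with such a linear map as its derivative. Then $y\mapsto\pi(y,f(y))$ is \'etale at $y_0$, and hence dominant.

Now suppose $X$ is not uniruled. Then $\pi$ is constant along general lines in the $\A^n$ direction, so $K\subseteq L$. Thus $x$ is also a transcendence basis of $L$, and we may take $\eta$ to be the fibre coordinates dual to $x$. We then have
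\[\partial\xi_i/\partial\eta_j=\{\xi_i,x_j\}=\delta_{ij},\]
so $\xi_i-\eta_i\in L$. Hence $L(\eta)=L(\xi)$ and $d=[L(\xi):K(\xi)]=[L:K]$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By Lemma \ref{lem:easy} and Theorem \ref{thm:equal}(2), it remains to treat an embedding of degree $d$ with $X=\mathbb P^1$. Proposition \ref{prop:poisson} gives dense open sets $V\subseteq Y\times\A^1$ and $U\subseteq\A^2$, and a finite \'etale map $\pi:V\to U$ of degree $d$. For $s\in U$, let $\mathfrak d_s$ be the effective divisor of degree $d$ on $Y$ obtained by projecting $\pi^{-1}(s)$.

The resulting morphism $U\to\operatorname{Pic}^d(Y)$ is constant because $U$ is rational. A given point $y_0\in Y$ occurs in $\mathfrak d_s$ only when $s$ lies in the image of $V\cap(\{y_0\}\times\A^1)$, which has dimension at most one. So there are $s,s'\in U$ for which $\mathfrak d_s$ and $\mathfrak d_{s'}$ have disjoint supports. A function with divisor $\mathfrak d_s-\mathfrak d_{s'}$ is a morphism $Y\to\mathbb P^1$ of degree $d$.
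\end{proof}

\section{Proof of Theorem \ref{thm:weyl}}

We will make $\cD(K)$ act on a one-dimensional vector space over a Weyl skew field. The dimension will be computed with the following familiar criterion.

\begin{lem}\label{lem:rank}
Let $T$ be a field with a derivation $\theta$, and let $M$ be a nonzero left module over the Ore extension $T[\theta]$. Suppose $\deg:M\setminus\{0\}\to\mathbb Z$ is a function such that the sets $M_j=\{0\}\cup\{m:\deg m\le j\}$ are finite-dimensional $T$-subspaces, $\dim M_j/M_{j-1}\le1$, and $\theta$ raises the degree of every nonzero element by exactly one. Then $M$ is torsion-free of rank one.
\end{lem}
\begin{proof}
If $\deg m=j$, then $m,\theta m,\theta^2m,\dots$ is a basis of a complement to $M_{j-1}$. So $T[\theta]m$ is free, and $M/T[\theta]m$ is finite-dimensional, hence torsion.
\end{proof}

Let $K=k(X)$ and $n=\dim X\geq1$. We begin by viewing $X$ as a curve over a rational field. Choose local parameters $u_1,\dots,u_n$ at a point of $X$, and put
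\[x=1/u_n,\qquad y_i=u_i/u_n\ \ (i<n),\qquad E_0=k(y_1,\dots,y_{n-1}).\]
The order of vanishing at the point is a valuation of $K$ that is trivial on $E_0$ and has residue field $E_0$. So $K$ is the function field of a smooth projective geometrically connected curve $C$ over $E_0$, with a rational point $\infty$ at which $x$ has a simple pole. Let $g$ be the genus of $C$; if $n=1$, it is the genus of $X$. Put
\[A=\mathcal O(C\setminus\{\infty\}),\qquad \Omega=\{\omega/dx:\omega\in\Omega^1_{A/E_0}\}\subseteq K.\]

Adjoin an indeterminate $y_n$, and set $E=E_0(y_n)$, $w=x+y_n$ and $z=1/w$. For a commutative $E$-algebra $T$, let $A_T$, $\Omega_T$ and $K_T$ denote the tensor products with $T$ over $E_0$. Expansion at $\infty$ embeds them in $T((z))$. Since $dx=-z^{-2}dz$ on $C_E$, the Riemann--Roch theorem for $\mathcal O(-2\infty)$ and $\Omega^1(\infty)$ gives
\begin{align}
A_E\cap z^2E[[z]]&=0, & \dim_E E((z))/(A_E+z^2E[[z]])&=g+1,\label{eq:rr1}\\
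\dim_E(\Omega_E\cap zE[[z]])&=g, & \Omega_E+zE[[z]]&=E((z)).\label{eq:rr2}
\end{align}

Let $T\supseteq E$ be a field. The $T$-linear derivation $\partial=\partial/\partial w$ of $T((z))$ restricts to $\partial/\partial x$ on $K$. We let derivations of $T$ act on $T((z))$ coefficientwise, so they commute with $\partial$. A derivation that kills $E$ then kills $K$. A derivation $\theta$ that extends $\partial/\partial y_i$ on $E$ restricts on $K$ to $\partial/\partial y_i$ if $i<n$, and to $-\partial/\partial x$ if $i=n$.

For each $i$ there is an $a_i\in K$ such that $\epsilon=\theta+a_i\partial$ preserves $A_T$ for all $\theta$ extending $\partial/\partial y_i$. For $i=n$ we take $a_n=1$. For $i<n$ we use the fact that derivations of $E_0$ extend to the smooth algebra $A$. Now $\Omega_T$ is spanned by the elements $\beta=f\,\partial f'$ with $f,f'\in A_T$, and for these $\theta(\beta)+\partial(a_i\beta)=\epsilon(f)\,\partial f'+f\,\partial(\epsilon f')$. Therefore
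\begin{equation}\label{eq:lie}
\theta(\beta)+\partial(a_i\beta)\in\Omega_T\qquad\text{for all }\beta\in\Omega_T .
\end{equation}

We next write down a rational family of rank two bundles on $C$, using the usual description by a transition matrix at $\infty$. Let $\g(V)$ denote the $2\times2$ matrices of trace zero with entries in $V$, and let $O(z^j)$ stand for an element of $\g(z^jT[[z]])$. Choose $g+1$ powers of $z$ that give a basis of the quotient in \eqref{eq:rr1}, and a basis of $\g(k)$ consisting of nilpotent matrices. Let $H_1,\dots,H_\ell$, where $\ell=3g+3$, be the products of one of these powers with one of these matrices. Put $S=E(s_1,\dots,s_\ell)$ and
\[G=(1+s_1H_1)\cdots(1+s_\ell H_\ell)\in SL_2\bigl(k[s_1,\dots,s_\ell][z,z^{-1}]\bigr).\]

\begin{lem}\label{lem:versal}
Let $T\supseteq S$ be a field.
\begin{enumerate}
\item The following map is bijective:
\[\g(A_T)\oplus T^\ell\to\g\bigl(T((z))/z^2T[[z]]\bigr),\qquad (U,c)\mapsto G^{-1}UG+\sum_jc_j\,G^{-1}\frac{\partial G}{\partial s_j}.\]
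\item The map $\g(\Omega_T)\to\g\bigl(T((z))/zT[[z]]\bigr)$, $B\mapsto G^{-1}BG$, is surjective, and its kernel has dimension at most $3g$.
\end{enumerate}
\end{lem}
\begin{proof}
Both maps arise by extension of scalars from maps of free modules over $R=E[s_1,\dots,s_\ell]$. For large $j$, conjugation by $G$ exhibits their cokernels over $R$ as quotients of
\[\g\bigl(R((z))/(A_R+z^jR[[z]])\bigr)\quad\text{and}\quad\g\bigl(R((z))/(\Omega_R+z^jR[[z]])\bigr).\]
So the cokernels are finitely generated. At $s=0$ we have $G=1$ and $\partial G/\partial s_j=H_j$, and the assertions hold there by \eqref{eq:rr1} and \eqref{eq:rr2}. Surjectivity over $S$ follows from Nakayama's lemma. The bounds on the kernels follow because the rank of a finite matrix cannot increase under specialization.
\end{proof}

Let $\Lambda=\left(\begin{smallmatrix}0&1\\w&0\end{smallmatrix}\right)$. By Lemma \ref{lem:versal}(2), there is a $B_0\in\g(\Omega_S)$ with $G^{-1}(\partial+B_0)G=\partial+\Lambda+O(z)$. Let $B_1,\dots,B_q$ be a basis of the kernel of that map over $S$. From now on, let
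\[T=S(b_1,\dots,b_q),\qquad B=B_0+\sum_jb_jB_j,\qquad\nabla_0=\partial+B,\]
where the $b_j$ are indeterminates. Then $T$ is purely transcendental over $k$, of transcendence degree at most $n+6g+3$, and
\begin{equation}\label{eq:airy}
G^{-1}\nabla_0G=\partial+\Lambda+O(z).
\end{equation}
The next lemma constructs the isomonodromic deformations of $\nabla_0$.

\begin{lem}\label{lem:flows}
For $1\le i\le n$ there are derivations $\theta_i$ of $T$ extending $\partial/\partial y_i$, and matrices $U_i\in\g(A_T)$, such that the operators $\nabla_i=\theta_i+U_i-a_iB$ satisfy $G^{-1}\nabla_iG=\theta_i+O(z^2)$ and the operators $\nabla_0,\nabla_1,\dots,\nabla_n$ commute pairwise. The derivations $\theta_i$ also commute pairwise.
\end{lem}
\begin{proof}
Fix $i$. By Lemma \ref{lem:versal}(1), there are $U_i\in\g(A_T)$ and $c_j\in T$ with
\[G^{-1}(U_i-a_iB)G+\sum_jc_j\,G^{-1}\frac{\partial G}{\partial s_j}=O(z^2).\]
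Let $\theta$ be the derivation of $T$ that extends $\partial/\partial y_i$, sends $s_j$ to $c_j$, and kills the $b_j$. Then $\nabla=\theta+U_i-a_iB$ satisfies $G^{-1}\nabla G=\theta+O(z^2)$. By \eqref{eq:lie}, the curvature
\[[\nabla,\nabla_0]=\theta(B)+\partial(a_iB)-\partial(U_i)-[B,U_i]\]
lies in $\g(\Omega_T)$. Since $\theta(\Lambda)=0$ and $\Lambda=O(z^{-1})$, equation \eqref{eq:airy} gives $G^{-1}[\nabla,\nabla_0]G=O(z)$. Hence $[\nabla,\nabla_0]=\sum r_jB_j$ for some $r_j\in T$. Replace $\theta$ by $\theta_i=\theta-\sum r_j\,\partial/\partial b_j$. This does not change $\theta(G)$, and it makes the curvature zero.

Now let $1\le i,j\le n$. Write $[\nabla_i,\nabla_j]=\zeta+V$, where $\zeta=[\theta_i,\theta_j]$ kills $E$ and $V\in\g(K_T)$. This operator commutes with $\nabla_0$, so
\[\partial(V)+[B,V]=\zeta(B)\in\g(\Omega_T).\]
Thus $dV+[B\,dx,V]$ and $B\,dx$ are both regular on the smooth curve $\operatorname{Spec}A_T$. A pole of $V$ there would give $dV$ a pole of higher order than that of $[B\,dx,V]$. So $V\in\g(A_T)$.

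We also have $G^{-1}(\zeta+V)G=\zeta+O(z^2)$. The injectivity in Lemma \ref{lem:versal}(1) now gives $V=0$ and $\zeta(s_1)=\dots=\zeta(s_\ell)=0$. So $\zeta$ kills $S$, and $0=\zeta(B)=\sum_l\zeta(b_l)B_l$. It follows that $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Consider the operator
\[P=\nabla_n+\nabla_0=\theta_n+\partial+U_n\]
on $K_T^2$. It preserves $A_T^2$, and it commutes with multiplication by $K$ because $\theta_n+\partial$ kills $K$. Since $[P,\tau]=\theta_n(\tau)$ for $\tau\in T$, we can make $K_T^2$ a left $T[\theta_n]$-module by letting $\theta_n$ act as $P$.

We claim that this module has rank one. Define a degree on $T((z))^2$ by giving the vectors $(w^j,0)^t$ and $(0,w^j)^t$ the degrees $2j+1$ and $2j$, and taking the largest degree that occurs. Then $\Lambda$ raises degrees by exactly one, while $\theta_n$, $\partial$ and matrices $O(z)$ do not raise them. We have $G^{-1}PG=\theta_n+\partial+\Lambda+O(z)$. So Lemma \ref{lem:rank} applies to $A_T^2$ with the function $m\mapsto\deg(G^{-1}m)$, whose filtered pieces are finite-dimensional because their elements have bounded poles at $\infty$. Now $K_T^2$ is the directed union of the submodules $a^{-1}A_T^2\cong A_T^2$ for nonzero $a\in A$, and the claim follows.

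Since $T[\theta_n]\subseteq D(T)$, the left $D(T)$-vector space
\[\mathcal N=D(T)\otimes_{T[\theta_n]}K_T^2\]
is one-dimensional. The elements of $K$ and the operator $\nabla_0$ commute with $T$ and $P$, so they act on $\mathcal N$ through the second factor. For $1\le i<n$, define
\[\Theta_i(v\otimes m)=v\otimes\nabla_im-v\theta_i\otimes m .\]
This is well defined because $[\nabla_i,\tau]=\theta_i(\tau)=[\theta_i,\tau]$ for $\tau\in T$, while $[\nabla_i,P]=0$ and $[\theta_i,\theta_n]=0$. All these maps are $D(T)$-linear. By Lemma \ref{lem:flows}, the maps $\nabla_0,\Theta_1,\dots,\Theta_{n-1}$ commute, and for $f\in K$ we have
\[[\nabla_0,f]=\partial f/\partial x,\qquad[\Theta_i,f]=\partial f/\partial y_i .\]
We therefore obtain a $k$-algebra homomorphism
\[\cD(K)\longrightarrow\operatorname{End}_{D(T)}(\mathcal N)\cong D(T)^{\op}\cong D(T).\]
It is injective because $\cD(K)$ is simple, so it extends to $D(K)$. By Lemma \ref{lem:easy}, $D(T)$ embeds in $D_N$ for $N=n+6g+3$, and $D_N$ embeds in $D(Y)$ whenever $\dim Y\ge N$.
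\end{proof}

\section{Further remarks about embeddings}

The value of $N$ in Theorem \ref{thm:weyl} is not optimal. In genus one we can find the best value. The proof uses the Lam\'e eigenfunctions and a two-sheeted spectral curve from Krichever's work on elliptic solutions of the KP equation \cite{Kr1}, but it needs only the identities written below.

\begin{prop}\label{prop:elliptic}
If $X$ is a curve of genus one, then $D(X)$ embeds in $D_2$.
\end{prop}
\begin{proof}
Write $k(X)=k\bigl(q,\sqrt{(q-c)Q(q)}\bigr)$, where $Q(q)=4q^3-g_2q-g_3$ has distinct roots and $Q(c)\neq0$. Let $C$ be the smooth projective curve with function field
\[K'=k(\kappa,q'),\qquad q=\kappa^2+c,\qquad q'^2=Q(q),\]
and let $\delta$ be the derivation of $K'$ with $\delta(q)=q'$. Let $F=k(\wp,\wp')$, where $\wp'^2=Q(\wp)$, and let $\theta$ be the derivation of $F$ with $\theta(\wp)=\wp'$. Extend both derivations to $F(C)$ by $\delta(F)=\theta(K')=0$. Direct calculation shows that
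\[h=\frac{\wp'-q'}{2(\wp-q)}\qquad\text{satisfies}\qquad\theta(h)+h^2=2\wp+q,\quad\delta(h)+h^2=\wp+2q .\]
Hence the operators $P=\theta+h+\kappa$ and $\nabla=\delta+h$ preserve $M=(F\otimes_kK')+(F\otimes_kK')h$, and
\[[\nabla,P]=\alpha-\wp,\qquad\text{where }\alpha=q+\delta(\kappa)\in K'.\]

Make $M$ an $F[\theta]$-module by letting $\theta$ act as $P$. At the two poles of $\kappa$ on $C$ we have $h=\pm\kappa+O(\kappa^{-1})$, with opposite signs. So among the points of $C(k)$, the function $h+\kappa$ has just one pole, say $\infty$, and it is simple. The derivation $\theta$ does not increase pole orders at points of $C(k)$. Given an effective divisor on $C\setminus\{\infty\}$, the elements of $M$ whose poles on $C(k)\setminus\{\infty\}$ are bounded by it therefore form a submodule. Lemma \ref{lem:rank} applies to this submodule, with the pole order at $\infty$ as degree, since the poles of elements of $M$ outside $C(k)$ are bounded by those of $h$. Taking the union, we see that $M$ is torsion-free of rank one.

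Let $T=F(x)$, with $x$ an indeterminate and $\theta(x)=0$. Embed $F[\theta]$ in $D(T)$ by sending $\theta$ to $\vartheta=\theta+x+\wp\,\partial_x$. Then $[\vartheta,x]=\wp$ and $[\vartheta,\partial_x]=-1$. On the one-dimensional space $\mathcal N=D(T)\otimes_{F[\theta]}M$, define
\[\Theta(v\otimes m)=v\otimes\nabla m-v\partial_x\otimes\alpha m-vx\otimes m .\]
This is well defined: the formula is $F$-balanced, and its values on $v\vartheta\otimes m$ and $v\otimes Pm$ differ by
\[v\otimes(\wp-\alpha)m+v\otimes\alpha m-v\wp\otimes m=0.\]
The field $K'$ acts on $\mathcal N$ through $M$, and $[\Theta,f]=\delta(f)$ for $f\in K'$. Using the basis $1\otimes1$ of $\mathcal N$, we obtain an embedding $D(K')\to D(T)^{\op}$.

Finally, let $\sigma$ be the involution that changes the signs of $\kappa$, $q'$, $\wp'$ and $x$. It fixes $\alpha$ and changes the signs of $h$, $\delta$, $P$, $\nabla$, $\partial_x$ and $\vartheta$. So it acts on $\mathcal N$, fixes $1\otimes1$, and conjugates $\Theta$ to $-\Theta$. The embedding is therefore $\sigma$-equivariant. By Lemma \ref{lem:easy}, the fixed rings of $\sigma$ in $D(K')$ and $D(T)$ are $D(K'^\sigma)$ and $D(T^\sigma)$. Since $K'^\sigma=k(q,\kappa q')=k(X)$ and $T^\sigma=k(\wp,x\wp')$, we get an embedding of $D(X)$ into $D_2^{\op}\cong D_2$.
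\end{proof}

This settles the embedding problem for a curve $X$ of genus one: $D(X)$ embeds in $D(Y)$ if and only if $\dim Y\ge2$ or $Y$ is a curve that dominates $X$. Tensoring with a Weyl algebra also shows that $D(X\times\A^{n-1})$ embeds in $D_{n+1}$. So in every dimension $n$, Theorem \ref{thm:equal} fails for some target of dimension $n+1$. For higher genus we have not determined the least $N$.

\begin{quest}
For a curve $X$ of genus $g\ge2$, the least $N$ such that $D(X)$ embeds in $D_N$ lies between $2$ and $6g+4$. Is it bounded independently of $X$?
\end{quest}

For uniruled varieties of dimension at least two, Theorem \ref{thm:equal} decides whether an embedding exists in equal dimension, but gives only a necessary condition on its degree.

\begin{quest}
Does Theorem \ref{thm:equal}(2) hold for uniruled $X$? In particular, if $D(X)\cong D(Y)$, must $X$ and $Y$ be birational?
\end{quest}

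A positive answer would make Noether's problem equivalent to its noncommutative analogue, and Schwarz \cite{Sz} conjectures that they are not equivalent. For a finite group $G\subseteq GL_n(k)$ we have $D_n^G=D(k(x_1,\dots,x_n)^G)$ by \cite{FS}. So Theorem \ref{thm:equal}(1) shows that $D_n^G\cong D_n$ forces $k(x_1,\dots,x_n)^G$ to be stably rational over $k$, which is the characteristic zero counterpart of the theorem of \cite{Ti2}.

\end{document}
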